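\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Problem}{Problem}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\dir}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Glauber Dynamics on Trees \\ by Pinning Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berger, Kenyon, Mossel and Peres on the relaxation time of Glauber dynamics for the Ising model on the $b$-ary tree. Its central assertion is that the relaxation time is bounded, in every external field, when $b\tanh^2\beta<1$. We obtain this from a Bessel-type inequality and the pigeonhole principle: for a suitable constant $\ell$, every function keeps half of its variance when the levels in some residue class modulo $\ell$ are pinned, and the pinning cuts the tree into independent pieces of bounded height. All parts of the theorem are proved, with explicit constants.
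\end{abstract}

\section{Introduction}

\subsubsection*{Context}
Berger, Kenyon, Mossel and Peres \cite{BKMP} discovered that Glauber dynamics for the Ising model on a regular tree keeps a uniform spectral gap beyond the uniqueness threshold. The gap closes only at the reconstruction threshold, and at lower temperatures it decays as a power of the volume. The aim of this note is to prove their theorem with as little machinery as possible.

The difficulty lies in the uniform gap, to which several routes are known. The original one introduces a dynamics on overlapping blocks, shows by a four-case path coupling that it contracts a weighted metric, and compares it with the single-site dynamics. Martinelli, Sinclair and Weitz \cite{MSW} gave a simpler and more flexible proof. They keep the overlapping blocks, deduce the block gap from a spatial mixing condition through a level-by-level decomposition of the variance, and then verify that condition by coupling. One can also feed a bound on the covariance matrix into a general theorem, using spectral independence (see \cite{CSV}, and \cite{CYYZ} for trees) or a continuous localization or renormalization flow \cite{BD,CE,LMRW}. The recent criterion of Guo, Spielman and Zhang \cite{GSZ} applies at once, but on the $b$-ary tree it gives a uniform gap only for $\tanh\beta<1/(2\sqrt b)$.

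In Section~\ref{sec:high} we condition just once, on a set of levels that depends on the function at hand. There is no block dynamics, no spatial mixing condition, no local-to-global induction and no flow. The only outside results used in this note are the Efron--Stein inequality and Fekete's lemma.

\subsubsection*{Setup}
\noindent{\bf The trees.}
Fix $b\ge2$. Let $T=(V,E)$ be a finite tree with root $\rho$ in which each vertex has at most $b$ children. Write $|v|=\dist(\rho,v)$; the height of $T$ is $\max_v|v|$. The complete $b$-ary tree of height $r$ is denoted by $T_r$. It has $n_r$ vertices, where $b^r\le n_r\le 2b^r$.

\medskip\noindent{\bf The Ising model.}
For $\beta\ge0$ and an external field $H\in\mathbb R^V$, let
\[
\mu[\sigma]\ \propto\ \exp\Big(\beta\sum_{\{u,v\}\in E}\sigma_u\sigma_v+\sum_{v\in V}H(v)\sigma_v\Big),
\qquad \sigma\in\{-1,1\}^V .
\]
Put $\eps=(1+e^{2\beta})^{-1}$ and $\theta=1-2\eps=\tanh\beta$. Call $\sigma_u\sigma_v$ the {\em sign} of the edge $\{u,v\}$. The root spin and the edge signs parametrize the configurations. When $H=0$ they are therefore independent, the root spin is uniform, and each sign is negative with probability $\eps$.

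\medskip\noindent{\bf Relaxation time.}
For $B\subseteq V$ and a real function $f$ of the spins, let
\begin{equation}\label{eq:D}
D_B(f)=\E\,\Var(f\mid\sigma_{V\setminus B})=\min_g\E[(f-g)^2],
\end{equation}
where $g$ ranges over the functions of $\sigma_{V\setminus B}$. The heat-bath Glauber dynamics resamples each spin at rate $1$ from its conditional law given the others. Its Dirichlet form is $\dir(f)=\sum_v D_{\{v\}}(f)$.

\begin{Definition}
The {\bf relaxation time} $\tau_2=\tau_2(T,H)$, or inverse spectral gap, is the least constant such that $\Var(f)\le\tau_2\,\dir(f)$ for all $f$. We abbreviate $t_r=\tau_2(T_r,0)$.
\end{Definition}

\noindent{\bf The regular tree.}
Here is the main theorem of \cite{BKMP}, their Theorem 1.4, with the constants that our proof supplies.

\begin{Theorem}\label{thm:tree}
The Glauber dynamics for the Ising model on $T_r$ satisfies the following.
\begin{enumerate}
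\item\label{p:all} All temperatures: $t_r\le n_r^{\,b\log_b(1/\eps)}$, and $\lim_{r\to\infty}\log t_r/\log n_r$ exists.
\item Low temperatures:
\begin{enumerate}
\item\label{p:low} If $\theta>1/\sqrt b$, then $t_r\ge\frac14 n_r^{\log_b(b\theta^2)}$. If $\theta=1/\sqrt b$, then $t_r\ge\frac12\log_b n_r$. In both cases $\sup_r t_r=\infty$.
\item\label{p:freeze} If $\eps\le1/150$ and $r\ge2$, then $t_r\ge n_r^{\log_b(1/\eps)/20}$.
\end{enumerate}
\item\label{p:high} Intermediate and high temperatures: if $\theta<1/\sqrt b$, then for all $r$ and all external fields $H$,
\[
\tau_2(T_r,H)\le 2\exp\Big(\frac{4b\beta}{(1-\theta\sqrt b)^2}\Big).
\]
\end{enumerate}
\end{Theorem}

\noindent{\bf General trees.}
Parts \ref{p:low} and \ref{p:high} are governed by the same number.

\begin{Definition}
Let $\Theta$ be the matrix $\big(\theta^{\dist(u,v)}\big)_{u,v\in V}$, which is the covariance matrix of the spins when $H=0$. Let $\chi=\chi(T)\ge1$ be its largest eigenvalue, or equivalently its Euclidean operator norm.
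\end{Definition}

\begin{Proposition}\label{prop:chi}
For every $T$ and $H$ as above,
\[
\tau_2(T,0)\ge\chi\qquad\mbox{and}\qquad\tau_2(T,H)\le2e^{4b\beta\chi}.
\]
\end{Proposition}

Thus, at fixed $\beta$ and zero field, a family of trees of bounded degree has a uniform gap exactly when $\chi$ is bounded on it.

\medskip\noindent{\bf Gap and correlations.}
The other theorem of \cite{BKMP}, their Theorem 1.5, says that a uniform gap on the balls of a bounded-degree graph forces exponential decay of correlations between a fixed set and a distant sphere. It is not needed for Theorem~\ref{thm:tree}. We include it because it too has a short proof, by a known argument from quantum spin systems. It is the case of the next statement in which $G$ is a ball and $B$ is its outer sphere.

\begin{Theorem}\label{thm:general}
Let $G$ be a finite graph with degrees at most $\Delta$. Consider a Gibbs distribution on $G$ with $q$ spin values and nonnegative nearest-neighbor weights, whose Glauber dynamics has relaxation time $\tau_2<\infty$. For vertex sets $A,B$ at distance $d$, put
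\[
\kappa=\Big(1+\frac1{\Delta^2\tau_2}\Big)^{-\lfloor d/(\Delta+1)\rfloor}.
\]
Then $\Cov(f,g)^2\le\kappa\,\Var(f)\Var(g)$ for all $f=f(\sigma_A)$ and $g=g(\sigma_B)$, and the mutual information satisfies $I[\sigma_A,\sigma_B]\le q^{|A|}\kappa$.
\end{Theorem}

\subsubsection*{Plan of the paper}
Sections \ref{sec:poly}, \ref{sec:low} and \ref{sec:high} prove the three parts of Theorem~\ref{thm:tree} in order, and Proposition~\ref{prop:chi} along the way. Section~\ref{sec:high} can be read directly after Section~\ref{sec:height}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\medskip\noindent{\bf Remark on sources.}
The work closest to Section~\ref{sec:high} is that of Chen and Feng \cite{CF}. To reduce large degrees, they treat the classes of a vertex partition as single spins and run a local-to-global argument on the classes, starting from a coupling bound. Our Lemma~\ref{lem:bessel} is in substance one local step of such an argument. For the partition into singletons it is the approximate subadditivity of variance of \cite[Section 3.7]{CSV}. Its proof uses M.-F.~Chen's device of taking a Lipschitz norm of an eigenfunction \cite{Chen}, and the one-edge estimate and coupling of \cite{BKMP,MSW}. Deleting the cheapest residue class of levels is Baker's technique in approximation algorithms \cite{Baker}. Our contribution is the observation that, with Baker's partition, this one step already proves the gap up to the sharp threshold.

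For parts 1 and 2 we claim only a streamlined account. Erasing edges to get a polynomial bound is standard \cite[Chapter 15]{LP}. The partition in Section~\ref{sec:limit} and both test functions in Section~\ref{sec:low} come from \cite{BKMP}.

\section{Polynomial Upper Bounds}\label{sec:poly}

\subsection{Height and relaxation time}\label{sec:height}
We start with three standard facts.

\medskip\noindent{\bf Conditioning.}
Given $\sigma_{V\setminus B}$, the spins in $B$ form an Ising model on the forest induced by $B$, with a modified field. If all these conditional models have relaxation time at most $t$, then averaging over $\sigma_{V\setminus B}$ gives
\begin{equation}\label{eq:local}
D_B(f)\le t\sum_{v\in B}D_{\{v\}}(f).
\end{equation}

\noindent{\bf Products.}
The Efron--Stein inequality \cite{ES,Steele} states that a function $f$ of independent variables $X_1,\dots,X_m$ satisfies
\begin{equation}\label{eq:ES}
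\Var(f)\le\sum_i\E\,\Var\big(f\mid (X_j)_{j\ne i}\big).
\end{equation}
By (\ref{eq:local}) and (\ref{eq:ES}), the relaxation time of a forest is at most the largest relaxation time of a component.

\medskip\noindent{\bf Reweighting} (Holley and Stroock \cite{HS}).
Replace $\mu$ by a probability measure $\varphi\mu$ with $\varphi>0$. By the minimum formula in (\ref{eq:D}), every $D_B(f)$, including $D_V(f)=\Var(f)$, changes by a factor between $\min\varphi$ and $\max\varphi$. So $\tau_2$ grows by a factor of at most $\max\varphi/\min\varphi$. In particular, adding an edge, or adding a field $\pm\beta$ at one vertex, costs a factor of at most $e^{2\beta}$.

\begin{Lemma}\label{lem:height}
Consider a forest of rooted trees of height at most $h$, with at most $b$ children per vertex. In every external field, $\tau_2\le e^{2b\beta h}$.
\end{Lemma}
\begin{proof}
It suffices to treat one tree. A single spin has $\tau_2=1$. For $h\ge1$, erasing the edges at the root leaves a forest of height at most $h-1$, and restoring them costs a factor of at most $e^{2b\beta}$. Use induction on $h$.
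\end{proof}

Since $e^{2\beta}\le1/\eps$ and $b^r\le n_r$, this gives the bound in part~\ref{p:all} of Theorem~\ref{thm:tree}.

\subsection{The limiting exponent}\label{sec:limit}
\begin{proof}[Proof of Theorem~\ref{thm:tree}, part~\ref{p:all}, concluded]
Let $H=0$ and $r,s\ge1$. The test function $\sigma_\rho$ shows that $t_r,t_s\ge1$. In $T_{r+s}$ let $U=\{v:|v|\le r\}$. For $v\in U$, let $B_v$ be $\{v\}$ if $|v|<r$, and the full subtree rooted at $v$ if $|v|=r$. These sets partition the tree. For $|v|=r$ let $\eta_v$ list the edge signs inside $B_v$.

The variables $\sigma_U$ and $\eta_v$, $|v|=r$, are independent and determine $\sigma$, and $\sigma_U$ follows the Ising model on $T_r$. Apply (\ref{eq:ES}), and then the definition of $t_r$ with $\eta$ fixed:
\[
\Var(f)\le t_r\sum_{v\in U}\E\,\Var\big(f\mid\sigma_{U\setminus\{v\}},\eta\big)
+\sum_{|v|=r}\E\,\Var\big(f\mid\sigma_U,(\eta_w)_{w\ne v}\big).
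\]
In each term indexed by $v$ the conditioning determines all spins outside $B_v$, so the term is at most $D_{B_v}(f)$. Given those spins, $B_v$ is either a single spin or a copy of $T_s$ with a field $\pm\beta$ at its root. Hence (\ref{eq:local}) holds for $B_v$ with $t=e^{2\beta}t_s$, and
\[
t_{r+s}\le(t_r+1)\,e^{2\beta}t_s\le2e^{2\beta}\,t_rt_s .
\]
The nonnegative sequence $a_r=\log(2e^{2\beta}t_r)$ is thus subadditive, so $a_r/r$ converges by Fekete's lemma. Finally, $(\log n_r)/r\to\log b$.
\end{proof}

\section{Lower Bounds}\label{sec:low}
Throughout this section $H=0$.

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:chi}]
Let $f=\sum_v a_v\sigma_v$. Then $\Var(f)=a^{\sf T}\Theta a$, while $D_{\{v\}}(f)\le a_v^2$ by (\ref{eq:D}) with $g=f-a_v\sigma_v$. Take $a$ to be a top eigenvector of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}, part~\ref{p:low}]
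For $1\le i\le r$, each leaf of $T_r$ is at distance $2i$ from $(b-1)b^{i-1}\ge b^i/2$ leaves. The Rayleigh quotient of $\Theta$ at the indicator of the leaves therefore gives
\[
t_r\ge\chi(T_r)\ge\frac12\sum_{i=0}^r(b\theta^2)^i .
\]
If $b\theta^2=1$, the right side is $(r+1)/2\ge\frac12\log_bn_r$. If $b\theta^2>1$, keep the last term and use $b^r\ge n_r/2$ and $\log_b(b\theta^2)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}, part~\ref{p:freeze}]
Define the recursive majority $m_v^k$, for $|v|\le r-2k$, by
\[
m_v^0=\sigma_v,\qquad m_v^{k+1}=\mathrm{majority}\,(m_x^k,m_y^k,m_z^k),
\]
where $x,y,z$ are the three leftmost grandchildren of $v$. Since $m_v^k$ is odd, the error event $\{m_v^k\ne\sigma_v\}$ depends only on the edge signs below $v$. Let $p_k$ be its probability. Let $J_k$ be the expected number of spins that are {\em pivotal} for $m_v^k$, meaning that flipping the spin changes $m_v^k$. Neither number depends on $v$, and $p_0=0$, $J_0=1$.

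An error at $v$ requires a negative sign on one of the at most six edges joining $v$ to $x,y,z$, or errors at two of $x,y,z$. The three error events are independent, so $p_{k+1}\le6\eps+3p_k^2$. As $\eps\le1/150$, induction gives $p_k\le7\eps$.

A spin in the subtree of $x$ is pivotal for $m_v^{k+1}$ exactly when it is pivotal for $m_x^k$ and $m_y^k\ne m_z^k$. The first event depends only on the edge signs below $x$. The second depends only on those below $y$ and $z$ and on the path from $y$ to $z$. So it is independent of the first, and its probability is at most $4\eps+2p_k\le18\eps$. The same holds with $x,y,z$ permuted, whence $J_{k+1}\le54\eps J_k$.

Take $f=m_\rho^k$ with $k=\lfloor r/2\rfloor$. Then $\Var(f)=1$ and $D_{\{u\}}(f)\le\P[\sigma_u\mbox{ is pivotal}]$, so
\[
t_r\ge1/J_k\ge(54\eps)^{-k}.
\]
To finish, note that $54\eps\le\eps^{1/5}$ for $\eps\le1/150$, and that $k\ge(r+1)/4\ge\frac14\log_bn_r$ for $r\ge2$.
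\end{proof}

\section{High temperatures}\label{sec:high}
In this section the field $H$ is arbitrary. For independent spins, the next lemma is Bessel's inequality.

\begin{Lemma}\label{lem:bessel}
If $V$ is the disjoint union of $S_1,\dots,S_\ell$, then for every $f$,
\[
\sum_{j=1}^\ell\Var\big(\E[f\mid\sigma_{S_j}]\big)\le\chi\,\Var(f).
\]
\end{Lemma}

We first show how the uniform gap follows from it.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:chi}]
Let $\ell=\lceil2\chi\rceil$ and $S_j=\{v:|v|\equiv j \bmod \ell\}$. Given $f$, Lemma~\ref{lem:bessel} shows that one of these classes, call it $S$, satisfies $\Var(\E[f\mid\sigma_S])\le\frac12\Var(f)$. The components of $V\setminus S$ have height at most $\ell-2\le2\chi$. By the law of total variance, Lemma~\ref{lem:height} and (\ref{eq:local}),
\[
\tfrac12\Var(f)\le\E\,\Var(f\mid\sigma_S)=D_{V\setminus S}(f)\le e^{4b\beta\chi}\,\dir(f).\qedhere
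\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}, part~\ref{p:high}]
Let $N_{uv}=1$ if $v$ is a child of $u$, and $N_{uv}=0$ otherwise. The matrix $NN^{\sf T}$ is diagonal with entries at most $b$, so $\|N\|\le\sqrt b$. The path between two vertices takes some number $i$ of steps up and then some number $j$ of steps down. Hence $0\le\Theta\le\sum_{i,j\ge0}(\theta N^{\sf T})^i(\theta N)^j$ entrywise, and
\[
\chi\le\sum_{i,j\ge0}(\theta\sqrt b)^{i+j}=(1-\theta\sqrt b)^{-2}.
\]
Now apply Proposition~\ref{prop:chi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
Let $\delta_u(f)$ be the largest absolute change in $f$ that flipping the spin at $u$ can cause.

\medskip\noindent{\bf Flipping one pinned spin.}
We claim that for $u\in S\subseteq V$,
\begin{equation}\label{eq:flip}
\delta_u\big(\E[f\mid\sigma_S]\big)\le\sum_{v\in V}\theta^{\dist(u,v)}\,\delta_v(f).
\end{equation}
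Take two configurations on $S$ that differ only at $u$. Generate samples $X,Y$ of the two conditional laws together, one vertex at a time, in order of distance from $u$. Let $v\notin S$, and let $w$ be its neighbor in the direction of $u$. The branch of the tree that starts at $v$ meets the rest only through the edge $\{w,v\}$. Summing out the other unpinned spins of this branch, we see that, given the spins generated so far, $X_v$ and $Y_v$ must have means $\tanh(h+\beta X_w)$ and $\tanh(h+\beta Y_w)$. The number $h$ is the same for both samples, since it depends only on the fields and pinned spins in the branch. Couple these two laws optimally. If $X_w=Y_w$, then $X_v=Y_v$. Otherwise $X_v\ne Y_v$ with probability
\[
\frac{\tanh(h+\beta)-\tanh(h-\beta)}2=\frac{\sinh2\beta}{\cosh2h+\cosh2\beta}
\le\frac{\sinh2\beta}{1+\cosh2\beta}=\theta .
\]
The samples agree on $S\setminus\{u\}$. So $\P[X_v\ne Y_v]\le\theta^{\dist(u,v)}$ for all $v$, by induction on the distance. Taking expectations in $|f(X)-f(Y)|\le\sum_v\delta_v(f)\mathbf 1_{X_v\ne Y_v}$ proves (\ref{eq:flip}).

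\medskip\noindent{\bf The top eigenfunction.}
The operators $P_jf=\E[f\mid\sigma_{S_j}]$ are orthogonal projections on the space of mean-zero functions in $L^2(\mu)$. On this space $\sum_j\Var(P_jf)=\langle f,Mf\rangle$, where $M=\sum_jP_j$. Let $\lambda\ge0$ be the largest eigenvalue of $M$ there, with eigenfunction $g$. We must show that $\lambda\le\chi$.

A vertex $u$ lies in exactly one class $S_j$, and $P_ig$ does not depend on $\sigma_u$ for $i\ne j$. By (\ref{eq:flip}),
\[
\lambda\,\delta_u(g)=\delta_u(Mg)=\delta_u(P_jg)\le\sum_v\Theta_{uv}\,\delta_v(g)
\qquad\mbox{for all }u\in V.
\]
The vector $(\delta_u(g))_{u\in V}$ is nonnegative, and it is nonzero because $g$ is not constant. Taking Euclidean norms gives $\lambda\le\chi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:tree}.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}
We apply the light-cone argument of Aharonov, Arad, Landau and Vazirani \cite{AALV} to the heat-bath projections. The first step is their detectability lemma, with the proof of Anshu, Arad and Vidick \cite{AAV}.

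Let $Q_vh=\E[h\mid\sigma_{V\setminus\{v\}}]$, an orthogonal projection in $L^2(\mu)$, so that $\dir(h)=\sum_v\|h-Q_vh\|^2$. The spins at two nonadjacent vertices are independent given all the others, so their projections commute. Color $G$ properly with $\Delta+1$ colors, number the vertices $1,\dots,n$ one color after another, and let $\Pi=Q_n\cdots Q_1$.

\medskip\noindent{\bf A sweep contracts.}
Let $h_0$ have mean zero, and put $h_j=Q_jh_{j-1}$ and $e_j=\|h_j-h_{j-1}\|$. By Pythagoras, $\sum_je_j^2=\|h_0\|^2-\|h_n\|^2$. For fixed $i$, the quantity $\|h_j-Q_ih_j\|$ vanishes at $j=i$. A later step $j$ increases it by at most $e_j$ if $j$ is adjacent to $i$, and by commutation does not increase it otherwise. Therefore
\[
\frac{\|h_n\|^2}{\tau_2}\le\dir(h_n)\le\sum_i\Big(\sum_{j\sim i}e_j\Big)^2
\le\Delta^2\big(\|h_0\|^2-\|h_n\|^2\big).
\]
Iterating, $\|\Pi^kh_0\|^2\le\kappa\|h_0\|^2$ for $k=\lfloor d/(\Delta+1)\rfloor$.

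\medskip\noindent{\bf Early sweeps preserve the covariance.}
We may assume that $f$ and $g$ have mean zero. Suppose that $h$ depends only on spins within distance $j<d$ of $A$, and apply to it the commuting projections of one color. Those at distance greater than $j$ from $A$ can be applied first, and they fix $h$. The others are at vertices outside $B$, so they fix $g$ and preserve $\langle h,g\rangle$. The resulting function depends only on spins within distance $j+1$ of $A$. Since $\Pi^k$ consists of $k(\Delta+1)\le d$ such rounds,
\[
\langle f,g\rangle^2=\langle\Pi^kf,g\rangle^2\le\kappa\,\|f\|^2\|g\|^2 .
\]

\noindent{\bf Mutual information.}
Apply the covariance bound to $f_a=\mathbf 1_{\sigma_A=a}$ and $g_a=\E[f_a\mid\sigma_B]$. Since $\Cov(f_a,g_a)=\Var(g_a)$, it gives $\Var(g_a)\le\kappa\,\E[g_a]$. Using $\log x\le x-1$ and summing over the values $a$ of positive probability, we get
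\[
I[\sigma_A,\sigma_B]=\sum_a\E\Big[g_a\log\frac{g_a}{\E[g_a]}\Big]
\le\sum_a\frac{\Var(g_a)}{\E[g_a]}\le q^{|A|}\kappa .
\]
This proves the theorem. \qed

\section{Open Problems}
The upper bound in Proposition~\ref{prop:chi} is exponential in $\chi$. For this reason it does not recover the theorem of Ding, Lubetzky and Peres \cite{DLP} that $t_r$ is polynomial in $r$ at $\theta=1/\sqrt b$.

\begin{Problem}
Is there a constant $C=C(b,\beta)$ such that $\tau_2(T,0)\le C\chi(T)^C$ for every tree with at most $b$ children per vertex?
\end{Problem}
\noindent
For the trees $T_r$ such a bound follows from the estimates above together with \cite{DLP}.

\begin{thebibliography}{99}

\bibitem{AALV} Aharonov, D., Arad, I., Landau, Z. and Vazirani, U. (2011). The detectability lemma and its applications to quantum Hamiltonian complexity. {\em New J.\ Phys.} {\bf 13}, 113043.

\bibitem{AAV} Anshu, A., Arad, I. and Vidick, T. (2016). A simple proof of the detectability lemma and spectral gap amplification. arXiv:1602.01210.

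\bibitem{Baker} Baker, B. S. (1994). Approximation algorithms for NP-complete problems on planar graphs. {\em J.\ ACM} {\bf 41}, 153--180.

\bibitem{BD} Bauerschmidt, R. and Dagallier, B. (2022). Log-Sobolev inequality for near critical Ising models. arXiv:2202.02301.

\bibitem{BKMP} Berger, N., Kenyon, C., Mossel, E. and Peres, Y. (2005). Glauber dynamics on trees and hyperbolic graphs. {\em Probab.\ Theory Related Fields} {\bf 131}, 311--340. arXiv:math/0308284.

\bibitem{Chen} Chen, M.-F. (1998). Trilogy of couplings and general formulas for lower bound of spectral gap. In {\em Probability Towards 2000}, Lecture Notes in Statist.\ {\bf 128}, Springer, 123--136.

\bibitem{CF} Chen, X. and Feng, W. (2024). Rapid mixing via coupling independence for spin systems with unbounded degree. arXiv:2407.04672.

\bibitem{CYYZ} Chen, X., Yang, X., Yin, Y. and Zhang, X. (2024). Spectral independence beyond total influence on trees and related graphs. arXiv:2404.04668.

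\bibitem{CE} Chen, Y. and Eldan, R. (2022). Localization schemes: a framework for proving mixing bounds for Markov chains. arXiv:2203.04163.

\bibitem{CSV} Chen, Z., \v{S}tefankovi\v{c}, D. and Vigoda, E. (2023). Spectral independence and local-to-global techniques for optimal mixing of Markov chains. arXiv:2307.13826.

\bibitem{DLP} Ding, J., Lubetzky, E. and Peres, Y. (2010). Mixing time of critical Ising model on trees is polynomial in the height. {\em Comm.\ Math.\ Phys.} {\bf 295}, 161--207.

\bibitem{ES} Efron, B. and Stein, C. (1981). The jackknife estimate of variance. {\em Ann.\ Statist.} {\bf 9}, 586--596.

\bibitem{GSZ} Guo, H., Spielman, D. A. and Zhang, X. (2026). Subgaussian vector balancing by an Ising model. arXiv:2610.18639.

\bibitem{HS} Holley, R. and Stroock, D. (1987). Logarithmic Sobolev inequalities and stochastic Ising models. {\em J.\ Statist.\ Phys.} {\bf 46}, 1159--1194.

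\bibitem{LP} Levin, D. A. and Peres, Y. (2017). {\em Markov Chains and Mixing Times}, 2nd ed. American Mathematical Society.

\bibitem{LMRW} Liu, K., Mohanty, S., Rajaraman, A. and Wu, D. X. (2024). Fast mixing in sparse random Ising models. arXiv:2405.06616.

\bibitem{MSW} Martinelli, F., Sinclair, A. and Weitz, D. (2004). Glauber dynamics on trees: boundary conditions and mixing time. {\em Comm.\ Math.\ Phys.} {\bf 250}, 301--334.

\bibitem{Steele} Steele, J. M. (1986). An Efron--Stein inequality for nonsymmetric statistics. {\em Ann.\ Statist.} {\bf 14}, 753--758.

\end{thebibliography}
\end{document}
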